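\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\nt}[1]{\|#1\|_2}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}
\title{\bf Mass locking for Sobolev critical Schr\"odinger systems\\ in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
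We classify the positive normalized solutions of
\[
\left\{\begin{aligned}
&-\Delta u+\la_1u=|u|^{p-2}u+\tfrac{\al\nu}{2^*}|u|^{\al-2}u|v|^\beta&&\text{in }\RN,\\
&-\Delta v+\la_2v=|v|^{p-2}v+\tfrac{\beta\nu}{2^*}|u|^{\al}|v|^{\beta-2}v&&\text{in }\RN,\\
&\nt u=a,\quad \nt v=b,
\end{aligned}\right.
\]
for $N\ge5$, $\al,\beta>1$, $\al+\beta=2^*$ and $2+4/N\le p<2^*$, when the masses are small or, for $p>2+4/N$, when the coupling $\nu>0$ is strong. For $N=3,4$ and $p>2+4/N$ a positive ground state is known to exist in this regime, and the case $N\ge5$ has remained open. We prove that the answer for $N\ge 5$ is of a different kind.

(1) There are two functions $a_*(b)$ and $b_*(a)$ such that the least energy on the Pohozaev manifold is attained if and only if $a\le a_*(b)$ and $b\le b_*(a)$. The minimizer is then unique, and a frequency vanishes exactly when one of these inequalities is an equality.

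(2) If $a/b$ stays in a compact subset of $(0,\infty)$, there is no other positive solution, of any energy.

(3) The admissible masses form a thin cusp tangent to the ray $a^2:b^2=\al:\beta$. We find its width with exact constants. The rate is different for $N=5$, $N=6$ and $N\ge7$.

In particular, for $p>2+4/N$ and any masses off this ray, positive solutions exist for weak coupling and do not exist for strong coupling.
\end{abstract}

\section{Introduction and statement of results}

Two interacting condensates, or two interacting beams in a nonlinear medium, are commonly modelled by
\[
\left\{\begin{aligned}
&i\partial_t\Phi_1+\Delta\Phi_1+|\Phi_1|^{p-2}\Phi_1+\tfrac{\al\nu}{\al+\beta}|\Phi_1|^{\al-2}|\Phi_2|^\beta\Phi_1=0,\\
&i\partial_t\Phi_2+\Delta\Phi_2+|\Phi_2|^{p-2}\Phi_2+\tfrac{\beta\nu}{\al+\beta}|\Phi_1|^{\al}|\Phi_2|^{\beta-2}\Phi_2=0 .
\end{aligned}\right.
\]
The flow preserves the $L^2$-norm of each component. It is therefore natural to look for solitary waves $(e^{i\la_1t}u,e^{i\la_2t}v)$ whose two norms are given and whose frequencies are unknown. When $\al+\beta$ is the Sobolev exponent $2^*=2N/(N-2)$, this leads to
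\begin{equation}\label{main}
\left\{\begin{aligned}
&-\Delta u+\la_1u=|u|^{p-2}u+\tfrac{\al\nu}{2^*}|u|^{\al-2}u|v|^\beta&&\text{in }\RN,\\
&-\Delta v+\la_2v=|v|^{p-2}v+\tfrac{\beta\nu}{2^*}|u|^{\al}|v|^{\beta-2}v&&\text{in }\RN,\\
&\nt u=a,\quad \nt v=b .
\end{aligned}\right.
\end{equation}
Solutions of \eqref{main} are the critical points of
\[
I(u,v)=\frac12\int_{\RN}\big(|\nabla u|^2+|\nabla v|^2\big)-\frac1p\int_{\RN}\big(|u|^p+|v|^p\big)-\frac{\nu}{2^*}\int_{\RN}|u|^\al|v|^\beta
\]
on $\mathcal T(a,b)=\{(u,v)\in X:\nt u=a,\ \nt v=b\}$, where $X=H^1(\RN)\times H^1(\RN)$. With $\ga_p=N(p-2)/(2p)$, all of them lie on the Pohozaev manifold
\[
\mathcal P(a,b)=\Big\{(u,v)\in\mathcal T(a,b):\ \nt{\nabla u}^2+\nt{\nabla v}^2=\ga_p\big(\|u\|_p^p+\|v\|_p^p\big)+\nu\int_{\RN}|u|^\al|v|^\beta\Big\}.
\]
We put $m(a,b)=\inf_{\mathcal P(a,b)}I$.

\begin{definition}
A \emph{normalized solution} is a pair $(u,v)\in X$ that solves \eqref{main} for some $\la_1,\la_2\in\R$. It is \emph{positive} if $u,v>0$. It is a \emph{normalized ground state} if no normalized solution with the same masses has smaller energy.
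\end{definition}

The mass-supercritical theory began with Jeanjean \cite{J} for a single equation and with \cite{BJ,BJS} for systems. For Sobolev subcritical systems see also \cite{BZZ,GJ,JZZ,LZ,MS}. Soave \cite{S} treated the Sobolev critical scalar equation, and his results hold in every dimension $N\ge3$. Bartsch, Li and Zou \cite{BLZ} studied systems with critical self-interaction for $N=3,4$. For the critical coupling in \eqref{main}, Li, Liu and Zou proved the following.

\begin{thmA}[{\cite[Theorem 1.4]{LLZ}}]
Let $N=3,4$, $\nu>0$ and $2+4/N\le p<2^*$. If $p=2+4/N$, assume that $a^{4/N}+b^{4/N}$ is below an explicit constant. Then $m(a,b)$ is attained by a positive normalized solution with $\la_1,\la_2>0$ in each of these cases:
{\rm(C1)} $p>2+4/N$ and $a,b$ are small;
{\rm(C2)} $\nu$ is large;
{\rm(C3)} $a\le b$ and $\al<2$;
{\rm(C4)} $b\le a$ and $\beta<2$.
\end{thmA}

The bound $N\le4$ recurs throughout the literature on systems. It comes from one step: to prove that both frequencies are positive, one uses that no positive superharmonic function belongs to $L^2(\RN)$ when $N\le4$; see \cite{Ik}. In \cite[Remark 1.3]{LLZ} this is identified as the only obstacle to Theorem A for $N\ge5$, and it is noted that the energy estimates hold in all dimensions. When the lower-order terms are mass-subcritical, further existence and multiplicity results have since been obtained in \cite{GHSZ,ZZZ}, and \cite{GHSZ} covers all $N\ge3$. To our knowledge, the range
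\begin{equation}\label{ass}
N\ge5,\qquad \nu>0,\qquad \al,\beta>1,\quad \al+\beta=2^*,\qquad 2+\frac4N\le p<2^*
\end{equation}
has remained open. We assume \eqref{ass} from now on. We shall show that Theorem A is false in this range, and we determine what replaces it.

\subsection{Small masses or strong coupling}

Let $W(x)=\big(1+|x|^2/(N(N-2))\big)^{-(N-2)/2}$ be the Aubin--Talenti bubble. It belongs to $L^2(\RN)$ because $N\ge5$. The masses and the coupling combine into one dimensionless parameter. For $s>0$ put
\begin{equation}\label{eps}
\e(s)=\Big(\frac{s}{\nt W}\Big)^{p(1-\ga_p)}\kappa^{-\frac{N-2}{4}(p\ga_p-2)},\qquad \kappa=\frac{\nu}{2^*}\al^{\al/2}\beta^{\beta/2}.
\end{equation}
Thus $\e(a+b)$ is small if the masses are small, and also if $p>2+4/N$ and $\nu$ is large. These are the regimes (C1) and (C2).

\begin{theorem}\label{thm1}
There exist $\e_0=\e_0(N,p,\al)>0$ and, for each $\nu>0$, two positive functions $a_*(\cdot)$, $b_*(\cdot)$ on $\{s>0:\e(s)\le\e_0\}$ such that the following holds whenever $\e(a+b)\le\e_0$.
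\begin{itemize}
\item[\rm(1)] The level $m(a,b)$ is attained if and only if
\begin{equation}\label{cusp}
a\le a_*(b)\qquad\text{and}\qquad b\le b_*(a).
\end{equation}
\item[\rm(2)] If \eqref{cusp} holds, the minimizer is unique up to a translation and the signs of its components. It is a normalized ground state, and it can be taken positive and radially decreasing.
\item[\rm(3)] Its frequencies are nonnegative. Moreover, $\la_1=0$ if and only if $a=a_*(b)$, and $\la_2=0$ if and only if $b=b_*(a)$.
\end{itemize}
\end{theorem}

So a given amount of one species can bind only a limited amount of the other. The next theorem shows that this is a property of the equations and not only of the minimization problem. No bound on the energy or the Morse index is assumed.

\begin{theorem}\label{thm2}
For every $K\ge1$ there is $\e_K\in(0,\e_0]$ with the following property. Let $K^{-1}\le a/b\le K$ and $\e(a+b)\le\e_K$. If \eqref{cusp} holds, then \eqref{main} has exactly one positive normalized solution up to translation. If \eqref{cusp} fails, it has none.
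\end{theorem}

\subsection{The shape of the admissible region}

Put
\[
\ell=(1-\ga_p)\big(\al^{p/2}+\beta^{p/2}\big)\frac{\|W\|_p^p}{\nt W^2}.
\]
For $N\ge7$ let $\Gamma\in D^{1,2}(\RN)$ be the solution of $-\Delta\Gamma+W^{2^*-2}\Gamma=W$, which is positive, and put
\[
\Theta(\al,\beta)=\frac{2}{\nt W^2}\int_{\RN}\Gamma\Big(\frac\ell\beta W+\big(\al^{p/2-1}-\beta^{p/2-1}\big)W^{p-1}\Big).
\]
Note that $\Theta(\al,\beta)+\Theta(\beta,\al)>0$.

\begin{theorem}\label{thm3}
As $\e=\e(b/\sqrt\beta)\to0$,
\[
\frac{\beta\,a_*(b)^2}{\al\,b^2}-1=
\begin{cases}
\big(\tfrac{8\sqrt{15}}{\pi}+o(1)\big)\,(\ell\e/\beta)^{1/2},&N=5,\\[3pt]
(36+o(1))\,(\ell/\beta)\,\e|\log\e|,&N=6,\\[3pt]
\big(\Theta(\al,\beta)+o(1)\big)\,\e,&N\ge7.
\end{cases}
\]
The same formulas hold for $b_*(a)$, with $(a,\al)$ and $(b,\beta)$ interchanged.
\end{theorem}

The region \eqref{cusp} is therefore a cusp that closes on the ray $\beta a^2=\al b^2$. We call this \emph{mass locking}, and we call the masses on this ray \emph{resonant}.

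\subsection{Dependence on the coupling}

\begin{corollary}\label{cor}
Let $p>2+4/N$ and fix $a,b>0$. The following holds for all sufficiently large $\nu$.
\begin{itemize}
\item[\rm(1)] If $\beta a^2\ne\al b^2$, then \eqref{main} has no positive normalized solution.
\item[\rm(2)] Let $\beta a^2=\al b^2$. There is exactly one positive normalized solution, up to translation, if $N=5,6$, or if $N\ge7$ and both $\Theta(\al,\beta)$ and $\Theta(\beta,\al)$ are positive. There is none if $N\ge7$ and one of these two numbers is negative.
\end{itemize}
The last case occurs whenever $N\ge7$, $\al\ne\beta$ and $p$ is close enough to $2^*$. Then every pair of masses loses its positive solutions as $\nu\to\infty$.
\end{corollary}

Weak attraction has the opposite effect.

\begin{theorem}\label{thm4}
Let $p>2+4/N$ and fix $a,b>0$. For all sufficiently small $\nu>0$, problem \eqref{main} has a positive normalized solution, but $m(a,b)$ is not attained.
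\end{theorem}

\begin{remark}
By these results, none of the conditions (C1)--(C4) is sufficient for existence when $N\ge5$. For nonresonant masses and $p>2+4/N$, minimization on $\mathcal P(a,b)$ can succeed only for $\nu$ in a compact subset of $(0,\infty)$.
\end{remark}

\begin{remark}
Two earlier results involve the mass ratio. For the cubic system in $\R^3$, Bartsch, Zhong and Zou \cite{BZZ} proved nonexistence for certain couplings and extreme ratios. For the scale invariant case $p=2^*$ of \eqref{main}, \cite[Theorem 1.5]{LLZ} obtains a ground state in dimensions $N\ge5$ under the hypothesis that $a/b$ is the ratio of the components of a bubble.
\end{remark}

\begin{remark}
We do not classify solutions for intermediate values of $\e(a+b)$. For unbounded $a/b$ we classify the minimizers but not all positive solutions. We make no claim about the existence of sign-changing solutions.
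\end{remark}

The proofs have three parts. First, we show that all positive solutions with comparable masses are close to one bubble. The main tool is an estimate that confines each component to the scale of its own frequency (Lemma \ref{loc}). Second, we replace the mass constraints by inequalities, an idea of Bieganowski and Mederski \cite{BM} that was applied to systems in \cite{MS}. We prove that the resulting complementarity problem has only one solution with comparable masses, and this produces $a_*$ and $b_*$. The difficulty is that $\min\{\al,\beta\}<2$, so the nonlinearity is not Lipschitz, while the frequencies may vanish. It is overcome by a sharp pointwise bound on the singular potential (Lemma \ref{sharp}). Third, we compute the difference of the two masses when one frequency is zero.

\subsection{Notations}

We write $r=|x|$, and $B_R$ is the ball of radius $R$ centred at the origin. Integrals without a domain are over $\RN$. The letters $c$ and $C$ denote positive constants that may change from line to line. Along a sequence they do not depend on the index.

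Put $W_\delta=\delta^{-(N-2)/2}W(\cdot/\delta)$ and $Z=x\cdot\nabla W+\frac{N-2}2W$. Then
\[
-\Delta W_\delta=W_\delta^{2^*-1},\qquad \nt{W_\delta}=\delta\nt W,\qquad \int WZ=-\nt W^2 .
\]
The number $H_0=\nt{\nabla W}^2=\|W\|_{2^*}^{2^*}$ equals $\mathcal S^{N/2}$, where $\mathcal S$ is the best Sobolev constant. We use the following nondegeneracy property \cite{BE,Rey}: if $f\in D^{1,2}(\RN)$ is radial and $\int W^{2^*-1}f=0$, then
\begin{equation}\label{rey}
\int|\nabla f|^2\ge(2^*-1)\int W^{2^*-2}f^2,\qquad\text{with equality only for }f\in\R Z .
\end{equation}
Radial functions in $D^{1,2}(\RN)$ satisfy
\begin{equation}\label{radial}
|f(r)|\le C\nt{\nabla f}\,r^{-(N-2)/2}.
\end{equation}
By \eqref{ass},
\[
2\le p\ga_p=\tfrac N2(p-2)<p,\qquad (N-2)(p-1)>N,\qquad (N-2)(p-2)>2 .
\]
In particular $W^{p-1}\in L^1$, $W^{p-2}\in L^{N/2}$ and $W^{p-2}\le Cr^{-2}$.

\subsection{Structure of the paper}

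Section \ref{sec2} collects properties shared by all positive solutions, and Section \ref{sec3} proves their compactness. In Section \ref{sec4} we solve the relaxed problem and prove Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} and Corollary \ref{cor} are proved in Section \ref{sec5}, and Theorem \ref{thm4} in Section \ref{sec6}.

\section{Properties of positive solutions}\label{sec2}

Given $s>0$, define $k,L>0$ by $\kappa k^{2^*-2}L^2=1$ and $k^2L^N=s^2/\nt W^2$, and set
\[
u(x)=\sqrt\al\,k\,U(x/L),\qquad v(x)=\sqrt\beta\,k\,V(x/L).
\]
We call this the \emph{scaling by $s$}. It gives $k^{p-2}L^2=\e(s)$ and
\[
\nt U=\frac{\nt u}{\sqrt\al\,s}\nt W,\qquad \nt V=\frac{\nt v}{\sqrt\beta\,s}\nt W .
\]
Write $(U_1,U_2)=(U,V)$, $(\al_1,\al_2)=(\al,\beta)$, $\mu_i=\al_i^{p/2-1}$ and $\e=\e(s)$, and rename $L^2\la_i$ as $\la_i$. For nonnegative functions the equations in \eqref{main} become
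\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta U+\la_1U&=F_1(U,V):=U^{\al-1}V^\beta+\e\mu_1U^{p-1},\\
-\Delta V+\la_2V&=F_2(U,V):=U^{\al}V^{\beta-1}+\e\mu_2V^{p-1}.
\end{aligned}\right.
\end{equation}
The energy becomes a positive multiple of $I_\e=\frac12T-\frac\e pG-H$, where
\[
T=\sum_i\al_i\nt{\nabla U_i}^2,\qquad G=\sum_i\al_i\mu_i\|U_i\|_p^p,\qquad H=\int|U|^\al|V|^\beta .
\]

Let $(U,V)\in X$ be a weak solution of \eqref{sys} with nonnegative, nonzero components. By the Brezis--Kato argument, applied to $U+V$, both components are bounded and tend to zero at infinity. By the strong maximum principle they are positive, hence smooth. We call such a pair a \emph{positive solution} of \eqref{sys}, and we put
\[
\rho=U+V,\qquad \la=\max\{\la_1,\la_2\},\qquad Q_i=F_i(U,V)/U_i .
\]
No smallness of $\e$ is needed in this section.

\begin{lemma}\label{hardy}
A positive solution has $\la_1,\la_2\ge0$, and
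\begin{equation}\label{H}
\int Q_i\varphi^2\le\int\big(|\nabla\varphi|^2+\la_i\varphi^2\big)\qquad\text{for all }\varphi\in H^1(\RN).
\end{equation}
Every radial nonincreasing function $h$ with $0\le h\le Q_1+Q_2$ satisfies $h(r)\le C(r^{-2}+\la)$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty$, test the $i$-th equation with $\varphi^2/U_i$. This gives \eqref{H}, which extends to $H^1$ by Fatou's lemma. Now fix a nonzero $\varphi\in C_c^\infty(B_1)$ and apply \eqref{H} to $\varphi(\cdot/r)$. Letting $r\to\infty$ gives $\la_i\ge0$. Adding the two inequalities gives the bound on $h$.
\end{proof}

Put $\theta_i=\al_i-1$ if $\al_i<2$, and $\theta_i=0$ otherwise. Thus $0\le\theta_i<1$.

\begin{lemma}\label{diff}
Let $U,V,\ti U,\ti V$ be positive numbers, and put $\phi_1=\ti U-U$ and $\phi_2=\ti V-V$. If $\phi_1>0$, then
\[
F_1(\ti U,\ti V)-F_1(U,V)\le\theta_1U^{\al-2}V^\beta\phi_1+C\e\ti U^{p-2}\phi_1+C(\ti U+\ti V)^{2^*-2}(\phi_1+\phi_2^+).
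\]
The symmetric statement holds for $F_2$.
\end{lemma}

\begin{proof}
If $\al<2$, write the difference of the coupling terms as $(\ti U^{\al-1}-U^{\al-1})V^\beta+\ti U^{\al-1}(\ti V^\beta-V^\beta)$, and use that $t^{\al-1}$ is concave and $t^\beta$ is convex. If $\al\ge2$, write it as $(\ti U^{\al-1}-U^{\al-1})\ti V^\beta+U^{\al-1}(\ti V^\beta-V^\beta)$, and use convexity and $U<\ti U$. The function $t^{p-1}$ is convex as well.
\end{proof}

The usual symmetry theorem for cooperative systems \cite{BS} does not cover zero frequencies or non-Lipschitz terms. We use moving planes in integral form, as in \cite{T}, and absorb the singular term by \eqref{H}.

\begin{lemma}\label{sym}
After a common translation, the components of a positive solution are radial and satisfy $U_i'(r)<0$ for $r>0$.
\end{lemma}

\begin{proof}
Let $\Sigma_\tau=\{x_1>\tau\}$, let $U_i^\tau$ be the reflection of $U_i$ in $\partial\Sigma_\tau$, and put $\phi_i=U_i-U_i^\tau$. Let $\Omega_\tau$ be the subset of $\Sigma_\tau$ where $\phi_1>0$ or $\phi_2>0$. Test the equation for $\phi_i$ with $\varphi_i=\phi_i^+1_{\Sigma_\tau}$. Lemma \ref{diff}, inequality \eqref{H} for the reflected solution, and Sobolev's inequality give
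\[
\sum_i(1-\theta_i)\nt{\nabla\varphi_i}^2\le C\big\|\rho^{2^*-2}+\e\rho^{p-2}\big\|_{L^{N/2}(\Omega_\tau)}\sum_i\nt{\nabla\varphi_i}^2 .
\]
Here $\rho^{2^*-2}+\e\rho^{p-2}\in L^{N/2}(\RN)$, since $2\le N(p-2)/2<2^*$. Hence $\phi_1,\phi_2\le0$ in $\Sigma_\tau$ for all large $\tau$. Let $\tau_0$ be the least number such that this holds for all $\tau\ge\tau_0$. It is finite because $U$ is positive and tends to zero.

Each $F_i$ is strictly increasing in both variables. So for $\tau\ge\tau_0$ the strong maximum principle shows that either $\phi_1\equiv\phi_2\equiv0$, or $\phi_1,\phi_2<0$ in $\Sigma_\tau$. If the second case occurred at $\tau_0$, then $1_{\Omega_\tau}\to0$ a.e.\ as $\tau\uparrow\tau_0$, and the inequality above would contradict the definition of $\tau_0$. Thus the solution is symmetric in $\partial\Sigma_{\tau_0}$. A second, parallel plane of symmetry would make $U$ periodic, so Hopf's lemma gives $\partial_1U_i<0$ in $\Sigma_{\tau_0}$. The direction $x_1$ was arbitrary, and the lemma follows.
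\end{proof}

From now on, positive solutions are taken radial. The function
\[
\Pi(r)=r^N\Big[\sum_i\al_i\Big(\frac12U_i'^2+\frac{N-2}{2r}U_iU_i'-\frac{\la_i}2U_i^2+\frac{\e\mu_i}pU_i^p\Big)+U^\al V^\beta\Big]
\]
satisfies $\Pi(0)=0$ and
\begin{equation}\label{Pi}
\Pi'(r)=r^{N-1}\sum_i\al_i\big((1-\ga_p)\e\mu_iU_i^p-\la_iU_i^2\big).
\end{equation}
It tends to zero along a sequence $r\to\infty$. Integrating \eqref{Pi}, and testing \eqref{sys} with $(\al U,\beta V)$, we obtain
\begin{equation}\label{poh}
\sum_i\al_i\la_i\nt{U_i}^2=(1-\ga_p)\e G,\qquad T=2^*H+\ga_p\e G .
\end{equation}
In particular $\la>0$.

The next estimate rests on the classical observation that a monotone solution satisfies a stability-type inequality.

\begin{lemma}\label{loc}
Every positive solution satisfies
\[
\la_i\int_{|x|>R}U_i^2\le CR^{-2}\nt\rho^2\qquad\text{for all }R>0,\ i=1,2,
\]
where $C$ depends only on $N,p,\al$.
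\end{lemma}

\begin{proof}
The functions $k_i=-U_i'/U_i>0$ solve $k_i'=k_i^2-\frac{N-1}rk_i+Q_i-\la_i$. Differentiating, we get
\[
\big(r^{N-1}U_i^2k_i'\big)'=r^{N-1}U_i^2\Big(\frac{N-1}{r^2}k_i+Q_i'\Big).
\]
Let $\chi$ be Lipschitz with compact support in $(0,\infty)$. Multiply by $\chi^2/k_i$ and integrate. Since $k_i'(\chi^2/k_i)'\le\chi'^2$,
\[
\int U_i^2\,\frac{-Q_i'}{k_i}\,\chi^2\le\int U_i^2\Big(\chi'^2+\frac{N-1}{r^2}\chi^2\Big).
\]
A direct computation gives
\[
\sum_i\al_iU_i^2\frac{-Q_i'}{k_i}=U^\al V^\beta\Big[\al(\al-2)+\beta(\beta-2)+\al\beta\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)\Big]+(p-2)\e\sum_i\al_i\mu_iU_i^p ,
\]
and the bracket is at least $2^*(2^*-2)$. Therefore
\[
\int\big(F_1U+F_2V\big)\chi^2\le C\int\rho^2\big(\chi'^2+r^{-2}\chi^2\big).
\]
By truncation this also holds for a cut-off with $\chi=0$ on $[0,R/2]$, $\chi=1$ on $[R,\infty)$ and $|\chi'|\le2/R$. Testing the $i$-th equation with $\chi^2U_i$ gives $\la_i\int\chi^2U_i^2\le\int(F_iU_i\chi^2+U_i^2\chi'^2)$, and the lemma follows.
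\end{proof}

\section{Compactness of positive solutions}\label{sec3}

\begin{proposition}\label{cpt}
Let $\e_n\to0$, and let $(U_n,V_n)$ be positive solutions of \eqref{sys} with $\e=\e_n$ and $K^{-1}\le\nt{U_n},\nt{V_n}\le K$. Then, along a subsequence, there is $\delta>0$ such that $U_n,V_n\to W_\delta$ in $H^1(\RN)$ and in $C^1_{loc}(\RN)$. Moreover,
\[
U_n+V_n\le CW,\qquad c\,\e_n\le\max\{\la_{1,n},\la_{2,n}\}\le C\e_n .
\]
\end{proposition}

\begin{proof}
We drop the index $n$ and take it large. By symmetry we may assume $\beta\le\al$. Since $2^*<4$, this gives $\beta<2$.

\step1 We show that $\rho\le Cr^{2-N}$ for $r\ge1$.

Since $\rho$ is decreasing and bounded in $L^2$, we have $\rho\le Cr^{-N/2}$. Hence, for $r\ge1$,
\[
-\Delta\rho\le C\big(\rho^{2^*-2}+\e\rho^{p-2}\big)\rho\le C\big(r^{-2N/(N-2)}+\e r^{-2}\big)\rho .
\]
Fix $\sigma$ with $\max\{N/2,N/(p-1)\}<\sigma<N-2$. Outside a fixed ball, $-\Delta\rho\le\sigma(N-2-\sigma)r^{-2}\rho$. By Hardy's inequality we may compare $\rho$ with $r^{-\sigma}$, and we get $\rho\le Cr^{-\sigma}$ for $r\ge1$. Then $-\Delta\rho\le Cr^{-\tau-2}$ with $\tau=\sigma(p-1)-2>N-2$. Comparison with a multiple of $2r^{2-N}-r^{-\tau}$ proves the claim.

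\step2 We show that $\la$ is bounded.

Where $V\ge U$ we have $Q_1\ge U^{2^*-2}$. Where $V\le U$ we have $Q_2\ge U^{2^*-2}$, because $\beta<2$. So Lemma \ref{hardy} gives
\begin{equation}\label{Ubd}
U\le C(r^{-2}+\la)^{(N-2)/4}.
\end{equation}
If $\al\le2$, the same bound holds for $V$.

Suppose that $\la\to\infty$ along a subsequence, and put $R=M\la^{-1/2}$. By Lemma \ref{loc} we can fix $M$ so large that a component with $\la_i=\la$ satisfies $\int_{B_R}U_i^2\ge c$. On the other hand, \eqref{Ubd} gives $U\le Cr^{-(N-2)/2}$ in $B_R$, so $\int_{B_R}U^2\to0$. Hence $\int_{B_R}V^2\ge c$. If $\al\le2$, this is already a contradiction.

Let $\al>2$. By Step 1 there is a fixed $R_1$ with $\int_{B_{R_1}\setminus B_R}U^2\ge c$. Since $U$ is decreasing, $U\ge c$ in $B_R$. The function $U^{\al-2}V^\beta\le Q_1$ is decreasing, so Lemma \ref{hardy} gives $V^\beta\le Cr^{-2}$ in $B_R$. As $\beta>1$, we obtain $V^2\le Cr^{-4}$ there. Since $N\ge5$, it follows that $\int_{B_R}V^2\to0$, again a contradiction.

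\step3 We identify the limit.

The difference $D=U-V$ solves
\begin{equation}\label{D}
-\Delta D+U^{\al-1}V^{\beta-1}D=\la_2V-\la_1U+\e\big(\mu_1U^{p-1}-\mu_2V^{p-1}\big).
\end{equation}
Test this with $D$. By \eqref{poh} we have $\e G\le C\la$, and so $\nt{\nabla D}^2\le C\la\le C$. Then \eqref{radial} and \eqref{Ubd} give $\rho\le Cr^{-(N-2)/2}$ in $B_1$. Together with Step 1 and $p<2^*$, this shows that $G\le C$. Now \eqref{poh} gives $\la\le C\e$, and hence $\nt{\nabla D}\to0$.

By these bounds, along a subsequence, $U$ and $V$ converge in $L^2$ and in $C^1_{loc}(\RN\setminus\{0\})$ to the same nonzero radial function $\bar W\ge0$. It solves $-\Delta\bar W=\bar W^{2^*-1}$ away from the origin. In the variable $t=\log r$, the function $w=r^{(N-2)/2}\bar W$ solves $\ddot w=\frac{(N-2)^2}4w-w^{2^*-1}$, and it tends to zero as $t\to+\infty$. So $w$ is the homoclinic orbit, and $\bar W=W_\delta$ for some $\delta>0$.

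\step4 We exclude further bubbles at the origin.

Put $c_0=W_\delta(1)/2$, so that $U_i\ge c_0$ in $B_1$. Since $\la\le C\e$ and $p>2$, the sum in \eqref{Pi} is bounded below. Hence $\Pi(r)\ge-Cr^N$. With $y_i=r|U_i'|$ this implies
\[
\sum_i\al_iy_i\big((N-2)U_i-y_i\big)\le Cr^2\big(1+\rho^{2^*}\big).
\]
Put $y=y_1+y_2$. For $r\le1$ we conclude that
\begin{equation}\label{boot}
y(r)\le c_0\quad\Longrightarrow\quad y(r)\le C_1r^2\big(1+\rho(r)^{2^*}\big).
\end{equation}
Let $C_2=2W_\delta(0)+1$. Fix $r_0\le1$ so small that $2r_0|W_\delta'(r_0)|<c_0$ and
\[
C_1r^2\big(1+(C_2+c_0|\log r|)^{2^*}\big)<c_0\qquad\text{for }0<r\le r_0 .
\]
By Step 3, $y(r_0)<c_0$ and $\rho(r_0)\le C_2$. If $y\le c_0$ on $[r,r_0]$, then $\rho(r)\le C_2+c_0|\log r|$, and \eqref{boot} gives $y(r)<c_0$. By continuity, $y<c_0$ on all of $(0,r_0]$. Then \eqref{boot} gives $y\le Cr$ there, and so $\rho(0)\le C$.

With Step 1 we obtain $\rho\le CW$. Convergence in $C^1_{loc}(\RN)$ follows from elliptic estimates. By dominated convergence, $H\to H_0$ and $G$ tends to a positive limit. So \eqref{poh} gives $T\to2^*H_0$, which is convergence in $H^1$, and it gives $\la\ge c\e$.
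\end{proof}

If $\al<2$, the potential $U^{\al-2}V^\beta$ need not decay at infinity. The following bound is essential for uniqueness, and it matters that the coefficient of $\la_1$ is exactly one.

\begin{lemma}\label{sharp}
Along the subsequence in Proposition \ref{cpt}, for large $n$,
\[
U^{\al-2}V^\beta\le\la_1+CW^{2^*-2},\qquad U^\al V^{\beta-2}\le\la_2+CW^{2^*-2}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the first inequality, and we may assume $\al<2$. For $r\ge1$,
\[
-r^{N-1}U_i'(r)=\int_0^r(F_i-\la_iU_i)t^{N-1}dt\ge c-C\la_ir^2 .
\]
So there is a fixed $\eta>0$ such that $-U_i'\ge cr^{1-N}$ on $[1,2r_i)$, where $r_i=\eta\la_i^{-1/2}\in(0,\infty]$. Note that $r_i\to\infty$. Integrating from $r$ to $2r$ gives $U_i\ge cW$ in $B_{r_i}$. Also $k_i=-U_i'/U_i\ge c/r$ on $[1,r_i)$, and therefore
\begin{equation}\label{k2}
k_2^2+\la_2\ge cr^{-2}\qquad\text{for all }r\ge1 .
\end{equation}
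In $B_{r_1}$ we now have $U^{\al-2}V^\beta\le CW^{2^*-2}$. This finishes the proof if $\la_1=0$.

Let $\la_1>0$. At $r=r_1$ we have $U^{\al-2}V^\beta\le Cr_1^{-4}\le C\la_1^2<\la_1$. Put
\[
j=\frac\beta{2-\al}>1,\qquad Y=\la_1^{-1/(2-\al)}V^j,\qquad \Omega=\{r>r_1:\ U<Y\}.
\]
Thus $\Omega$ is the part of $\{r>r_1\}$ where $U^{\al-2}V^\beta>\la_1$, and $U=Y$ on $\partial\Omega$. In $\Omega$ we have $\Delta U=(\la_1-Q_1)U<0$. In $\Omega$ we also have
\[
U^\al V^{\beta-2}=\frac{(U^{\al-1}V^{\beta-1})^2}{U^{\al-2}V^\beta}\le\frac{Cr^{-8}}{\la_1}\le Cr^{-6},
\]
so that $r^2Q_2\le Cr_1^{-4}+C\e\to0$. By \eqref{k2},
\[
\Delta Y=j\big(\la_2+(j-1)k_2^2-Q_2\big)Y>0\qquad\text{in }\Omega .
\]
Hence $Y-U$ is positive and subharmonic in $\Omega$, and it vanishes on $\partial\Omega$ and at infinity. So $\Omega$ is empty.
\end{proof}

\section{The relaxed problem}\label{sec4}

We say that $(u,v)$ \emph{solves $(R_{a,b})$} if it is a positive radial solution of the two equations in \eqref{main} and
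\[
\nt u\le a,\qquad \nt v\le b,\qquad \la_1(a-\nt u)=\la_2(b-\nt v)=0 .
\]
We call it \emph{$K$-balanced} if $K^{-1}\le\nt u/\nt v\le K$. By \eqref{poh} one frequency is positive, so at least one of the two mass constraints is an equality.

\subsection{Uniqueness}

\begin{proposition}\label{uniq}
For every $K\ge1$ there is $\eta_K>0$ such that $(R_{a,b})$ has at most one $K$-balanced solution when $\e(a+b)\le\eta_K$.
\end{proposition}

\begin{proof}
Suppose not. Take a sequence of problems with $\e(a+b)\to0$, each with two distinct $K$-balanced solutions. Scale by $s=\min\{a/\sqrt\al,b/\sqrt\beta\}$, and denote the two solutions by $(U_i,\la_i)$ and $(\ti U_i,\ti\la_i)$. We drop the index of the sequence and pass to subsequences freely.

After scaling, both upper bounds on the $L^2$-norms are at least $\nt W$, and one equals $\nt W$. So each solution has one norm at most $\nt W$ and one norm at least $\nt W$. Since the solutions are balanced, Proposition \ref{cpt} applies to both, and $\delta=1$. Put
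\[
\phi_i=\ti U_i-U_i,\qquad d^2=\sum_i\nt{\nabla\phi_i}^2>0,\qquad \phi_i/d\rightharpoonup\psi_i\quad\text{in }D^{1,2}(\RN).
\]

\step1 We derive an inequality for $(\psi_1,\psi_2)$.

Let $[q]_i=(\ti U_i^q-U_i^q)/(\ti U_i-U_i)$, with the value $qU_i^{q-1}$ where $\ti U_i=U_i$. Then
\begin{equation}\label{lin}
-\Delta\phi_i+\ti\la_i\ti U_i-\la_iU_i=c_{i1}\phi_1+c_{i2}\phi_2,
\end{equation}
where
\[
c_{11}=\tfrac12\big(V^\beta+\ti V^\beta\big)[\al-1]_1+\e\mu_1[p-1]_1,\qquad c_{12}=\tfrac12\big(U^{\al-1}+\ti U^{\al-1}\big)[\beta]_2,
\]
and $c_{22},c_{21}$ are defined symmetrically. Put $\bar\la_i=(\la_i+\ti\la_i)/2$. If $\al<2$, then $[\al-1]_1\le\min\{U^{\al-2},\ti U^{\al-2}\}$. If $\al\ge2$, then $[\al-1]_1\le CW^{\al-2}$. So Lemma \ref{sharp} gives
\[
(c_{ii}-\bar\la_i)^++c_{12}+c_{21}\le C\big(W^{2^*-2}+W^{p-2}\big).
\]
By dominated convergence, in $L^{N/2}$,
\[
(c_{ii}-\bar\la_i)^+\to(\al_i-1)W^{2^*-2},\qquad c_{12}\to\beta W^{2^*-2},\qquad c_{21}\to\al W^{2^*-2}.
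\]
Next,
\[
\int(\ti\la_i\ti U_i-\la_iU_i)\phi_i=\bar\la_i\nt{\phi_i}^2+\tfrac12(\ti\la_i-\la_i)\big(\nt{\ti U_i}^2-\nt{U_i}^2\big).
\]
The last term is nonnegative. Indeed, if the frequencies differ, then the solution with the larger one has the largest allowed mass. Test \eqref{lin} with $\al_i\phi_i/d^2$, add, and pass to the limit. This gives
\[
\limsup\sum_i\al_i\frac{\nt{\nabla\phi_i}^2}{d^2}\le\int W^{2^*-2}\big(\al(\al-1)\psi_1^2+2\al\beta\psi_1\psi_2+\beta(\beta-1)\psi_2^2\big).
\]
In particular $(\psi_1,\psi_2)\ne0$. With $f=(\al\psi_1+\beta\psi_2)/2^*$ and $g=\psi_1-\psi_2$, weak lower semicontinuity yields
\begin{equation}\label{quad}
2^*\int\big(|\nabla f|^2-(2^*-1)W^{2^*-2}f^2\big)+\frac{\al\beta}{2^*}\int\big(|\nabla g|^2+W^{2^*-2}g^2\big)\le0 .
\end{equation}

\step2 We show that $\psi_1=\psi_2=\tau Z$ with $\tau\ne0$.

We have
\begin{equation}\label{dG}
|\ti G-G|\le C\int W^{p-1}(|\phi_1|+|\phi_2|)\le Cd .
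\end{equation}
Subtract the identities $T=2^*H+\ga_p\e G$ for the two solutions and divide by $d$. The functional $H$ is $C^1$ on $L^{2^*}\times L^{2^*}$, so in the limit
\[
2\int W^{2^*-1}f=2^*\int W^{2^*-1}f .
\]
Hence $\int W^{2^*-1}f=0$. By \eqref{rey} and \eqref{quad}, $g=0$ and $f=\tau Z$ with $\tau\ne0$. Exchanging the two solutions if necessary, we assume $\tau>0$.

\step3 We find an index $i$ such that
\begin{equation}\label{choice}
\ti\la_i>0\qquad\text{and}\qquad \la_i-\ti\la_i\le Cd\,\la_i .
\end{equation}

If $\ti\la_i>\la_i$ for some $i$, this index works. Otherwise $\ti\la_j\le\la_j$ for $j=1,2$. If $\ti\la_j>0$, then both solutions have the largest allowed $j$-th mass. So $\ti\la_j\nt{\ti U_j}^2=\ti\la_j\nt{U_j}^2$ in all cases. By \eqref{poh} and \eqref{dG},
\[
\sum_j\al_j(\la_j-\ti\la_j)\nt{U_j}^2=(1-\ga_p)\e(G-\ti G)\le C\e d .
\]
All terms on the left are nonnegative. By Proposition \ref{cpt} there is an $i$ with $\ti\la_i\ge c\e$. Then also $\la_i\ge c\e$, and \eqref{choice} holds.

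\step4 We reach a contradiction.

Since $\ti\la_i>0$, the norm $\nt{\ti U_i}$ is the largest allowed. Therefore
\begin{equation}\label{mass}
\int(U_i+\ti U_i)\frac{\phi_i}d\ge0 .
\end{equation}
We have $-\Delta\phi_i+\la_i\phi_i=(\la_i-\ti\la_i)\ti U_i+F_i(\ti U,\ti V)-F_i(U,V)$. On the set $\{r>1,\ \phi_i>0\}$ we apply Lemmas \ref{diff} and \ref{sharp}, then \eqref{choice} and the bound $|\phi_j|\le Cd\,r^{-(N-2)/2}$ from \eqref{radial}. The result is
\[
-\Delta\phi_i+(1-\theta_i)\la_i\phi_i-C\e r^{-2}\phi_i\le Cd\big(\la_ir^{-5/2}+r^{-9/2}\big).
\]
Now $-\Delta r^{-5/2}=\frac52(N-\frac92)r^{-9/2}$. So for a large constant $C'$ and small $\e$, the function $C'd\,r^{-5/2}$ is a supersolution, and it exceeds $\phi_i$ at $r=1$. Since $\phi_i\le CW$, the function $(\phi_i-C'd\,r^{-5/2})^+$ has compact support in $\{r>1\}$. Testing with it and using Hardy's inequality, we see that it vanishes. Thus $\phi_i/d\le C'r^{-5/2}$ for $r\ge1$.

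The function $Wr^{-5/2}$ is integrable at infinity, and $\phi_i/d\to\tau Z$ in $L^1_{loc}$ and almost everywhere. By Fatou's lemma,
\[
\limsup\int(U_i+\ti U_i)\frac{\phi_i}d\le2\tau\int WZ=-2\tau\nt W^2<0 .
\]
This contradicts \eqref{mass}.
\end{proof}

\subsection{Existence}

Let $\ti m(a,b)$ be the infimum of $I$ over all nonzero pairs with $\nt u\le a$ and $\nt v\le b$ that satisfy the identity defining $\mathcal P(a,b)$. The compactness argument below follows the pattern of \cite{BN}.

\begin{proposition}\label{exist}
There are $\eta_0>0$ and $K_0\ge1$ such that the following holds when $\e(a+b)\le\eta_0$. The level $\ti m(a,b)$ is attained, and $\ti m(a,b)=m(a,b)$. Up to a translation and the signs of its components, every minimizer for $\ti m(a,b)$ is a $K_0$-balanced solution of $(R_{a,b})$.
\end{proposition}

\begin{proof}
Scale by $s=a+b$. The constraints define a set $\mathcal D=\{\nt{U_i}\le A_i,\ i=1,2\}$ with $A_i\le\nt W$. We minimize $I_\e$ on
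\[
\mathcal M=\{(U,V)\in\mathcal D\setminus\{0\}:\ T=2^*H+\ga_p\e G\},
\]
and we denote the infimum by $\ti m$. On $\mathcal D$, the Gagliardo--Nirenberg inequality gives $G\le CT^{p\ga_p/2}$. The inequalities of H\"older and Sobolev, with the weighted arithmetic--geometric mean inequality, give
\begin{equation}\label{sob}
H/H_0\le\big(T/(2^*H_0)\big)^{2^*/2}.
\end{equation}
If $p\ga_p=2$, we take $\e$ so small that $\ga_p\e G\le T/2$ on $\mathcal D$.

\step1 The infimum is attained.

Let $t\star U=e^{Nt/2}U(e^t\,\cdot)$. If $H>0$, the function
\[
t\mapsto I_\e(t\star U,t\star V)=\tfrac12e^{2t}T-\tfrac\e pe^{p\ga_pt}G-e^{2^*t}H
\]
has exactly one critical point. It is a nondegenerate maximum, and it is the only $t$ for which $(t\star U,t\star V)\in\mathcal M$. The maximum value $J(U,V)$ is a $C^1$ function of $(T,G,H)$. On $\mathcal M$,
\begin{equation}\label{E}
I_\e=E:=\Big(\frac{2^*}2-1\Big)H+\frac{p\ga_p-2}{2p}\,\e G .
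\end{equation}
For small $\delta$ the pair $(W_\delta,W_\delta)$ lies in $\mathcal D$, and so
\[
\ti m\le J(W_\delta,W_\delta)<m_0:=\Big(\frac{2^*}2-1\Big)H_0 .
\]
On $\mathcal M\cap\{I_\e\le m_0\}$, formula \eqref{E} gives $T\le C_3$ with $C_3$ independent of $\e$ and $A_i$. We decrease $\e$ so that $\ga_p\e G\le T/2$ on $\mathcal D\cap\{T\le C_3\}$. Then on $\mathcal M\cap\{I_\e\le m_0\}$ we have $T\le2\cdot2^*H$, and \eqref{sob} gives $H\ge c$.

Schwarz symmetrization does not increase $J$, so there is a minimizing sequence of nonnegative radial pairs. It converges weakly to some $(U,V)\in\mathcal D$, and strongly in $L^p$. Let $T'$ and $H'$ be the limits of $T$ and $H$ evaluated at the remainders. By the Brezis--Lieb lemma \cite{BL},
\[
T+T'=2^*(H+H')+\ga_p\e G,\qquad c\le H+H'<H_0,
\]
where $T,G,H$ are evaluated at $(U,V)$. Since $H'<H_0$, inequality \eqref{sob} gives $T'\ge2^*H'$, with strict inequality if $H'>0$. Hence $(U,V)\ne0$ and $T\le2^*H+\ga_p\e G$. In particular $H>0$, and $(t\star U,t\star V)\in\mathcal M$ for some $t\le0$. So
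\[
\ti m\le E(t\star U,t\star V)\le E(U,V)\le\ti m,
\]
and $\ti m$ is attained.

\step2 Minimizers are balanced solutions of the relaxed problem.

A minimizer $(U,V)$ has two nonzero components and is a local minimizer of $J$ on $\mathcal D$. Moreover $J'=I_\e'$ at $(U,V)$. By the Karush--Kuhn--Tucker conditions it solves the equations with $\la_i\ge0$ and $\la_i(A_i-\nt{U_i})=0$. The pair $(|U|,|V|)$ is also a minimizer, and hence a positive solution. So neither component changes sign. By Lemma \ref{sym} we may assume that $(U,V)$ is positive and radial.

Put $q=2N/(N+4)$. Then $q>1$, because $N\ge5$. Since $0<U\le(-\Delta)^{-1}F_1$, the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
\nt U\le C\|F_1\|_q\le C\|U\|_{(2^*-1)q}^{\al-1}\|V\|_{(2^*-1)q}^{\beta}+C\e\nt U\|U\|_{N(p-2)/2}^{p-2}.
\end{equation}
By interpolation, $\|w\|_{(2^*-1)q}^{2^*-1}\le\nt w\|w\|_{2^*}^{2^*-2}$. As $T\le C_3$, we obtain
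\[
\nt U\le C\nt U^{\frac{\al-1}{2^*-1}}\nt V^{\frac\beta{2^*-1}}+C\e\nt U .
\]
For small $\e$ this gives $\nt U\le C\nt V$. The reverse bound is symmetric.

\step3 We show that $m(a,b)=\ti m(a,b)$.

Clearly $m(a,b)\ge\ti m(a,b)$. Take a positive minimizer $(U_1,U_2)$ and a nonzero $\zeta\ge0$ in $C_c^\infty$. Choose $c_i(t)\ge0$ such that $\nt{U_i+c_i(t)\,t\star\zeta}=A_i$. These numbers are bounded. As $t\to-\infty$, the values of $T,G,H$ at the new pair converge to their values at $(U_1,U_2)$. So $J$ converges to $\ti m$, and $m(a,b)\le\ti m(a,b)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Put $\eta=\min\{\eta_0,\eta_{K_0}\}$. If $\e(a+b)\le\eta$, then by Propositions \ref{uniq} and \ref{exist} the problem $(R_{a,b})$ has exactly one $K_0$-balanced solution $z_{a,b}$. Up to translations and signs it is the only minimizer for $\ti m(a,b)$. Since $m=\ti m$, the level $m(a,b)$ is attained if and only if $z_{a,b}\in\mathcal T(a,b)$. In that case $z_{a,b}$ is the only minimizer, and it is a ground state because all normalized solutions lie on $\mathcal P(a,b)$.

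Choose $\e_0$ such that $\e(s)\le\e_0$ implies $\e((2K_0+1)s)\le\eta$. For $\e(b)\le\e_0$ let $(u^b,v^b)=z_{2K_0b,\,b}$. Then $\nt{u^b}\le K_0b<2K_0b$. So this solution has $\la_1=0$, and therefore $\la_2>0$ and $\nt{v^b}=b$. We define
\[
a_*(b)=\nt{u^b},
\]
and we define $b_*(a)$ symmetrically.

Let $\e(a+b)\le\e_0$. If $a\ge a_*(b)$, then $(u^b,v^b)$ solves $(R_{a,b})$, so it equals $z_{a,b}$. Hence $m(a,b)$ is not attained if $a>a_*(b)$, and $\la_1=0$ if $a=a_*(b)$. The same holds with the components exchanged.

Now assume \eqref{cusp}, and write $z_{a,b}=(u,v)$. If $\la_1>0$, then $\nt u=a$. If $\la_1=0$, then $\nt v=b$ and $\nt u\le K_0b$, so $(u,v)$ solves $(R_{2K_0b,\,b})$. By uniqueness, $\nt u=a_*(b)\ge a$, and hence $\nt u=a=a_*(b)$. The same argument applies to $v$. Thus $z_{a,b}\in\mathcal T(a,b)$, and (1)--(3) follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
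Let $K'=\max\{K,K_0\}$ and $\e_K=\min\{\e_0,\eta_{K'}\}$. By Lemma \ref{sym}, a positive normalized solution is a translate of a $K'$-balanced solution of $(R_{a,b})$. By Proposition \ref{uniq}, that solution is $z_{a,b}$. We have just shown that $z_{a,b}\in\mathcal T(a,b)$ exactly when \eqref{cusp} holds.
\end{proof}

\section{The width of the admissible region}\label{sec5}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Scale $(u^b,v^b)$ by $s=b/\sqrt\beta$. Then $\la_1=0$ and $\nt V=\nt W$. As $\e\to0$, Proposition \ref{cpt} shows that $U,V\to W$ with $U+V\le CW$. By \eqref{poh},
\begin{equation}\label{lam}
\la=\la_2=\big(\ell/\beta+o(1)\big)\e .
\end{equation}
With $D=U-V$, the quantity to be computed is
\[
\frac{\beta\,a_*(b)^2}{\al\,b^2}-1=\frac1{\nt W^2}\int(U+V)D .
\]
By \eqref{D},
\[
(-\Delta+h)D=\la V+\e f,\qquad h=U^{\al-1}V^{\beta-1},\qquad f=\mu_1U^{p-1}-\mu_2V^{p-1}.
\]

\smallskip\noindent\textit{The case $N\ge7$.}
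Here $W\in L^{2N/(N+2)}$. By dominated convergence and \eqref{lam}, in $L^{2N/(N+2)}$,
\[
U+V\to2W,\qquad \frac\la\e V+f\to f_0:=\frac\ell\beta W+(\mu_1-\mu_2)W^{p-1}.
\]
Also $h\to W^{2^*-2}$ in $L^{N/2}$. Hence $D/\e\to(-\Delta+W^{2^*-2})^{-1}f_0$ in $D^{1,2}$. It follows that $\e^{-1}\int(U+V)D\to2\int\Gamma f_0$, as claimed.

\smallskip\noindent\textit{The cases $N=5,6$.}
Write $\mathcal G=(-\Delta)^{-1}$, and note that $\mathcal GW\le C(1+r)^{4-N}$. The maximum principle gives $|D|\le C\e(1+r)^{4-N}$, and so $|\e f-hD|\le C\e(1+r)^{-N}$. Since $D=\la\mathcal GV+\mathcal G(\e f-hD)$ and $(1+r)^{4-2N}$ is integrable,
\[
\int(U+V)D=\la\int(U+V)\,\mathcal GV+O(\e).
\]
We have $F_1,F_2\to W^{2^*-1}$ in $L^1\cap L^2$, and
\[
\mathcal I:=\int W^{2^*-1}=(N-2)\,|\mathbb S^{N-1}|\,\big(N(N-2)\big)^{(N-2)/2}.
\]
The equations give $\hat U=\hat F_1/|\xi|^2$ and $\hat V=\hat F_2/(|\xi|^2+\la)$. By Plancherel's theorem,
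\begin{equation}\label{four}
\la\int(U+V)\,\mathcal GV=\frac\la{(2\pi)^N}\int\Big(\frac{\hat F_1}{|\xi|^2}+\frac{\hat F_2}{|\xi|^2+\la}\Big)\frac{\hat F_2}{|\xi|^2(|\xi|^2+\la)}\,d\xi .
\end{equation}
The functions $\hat F_i$ are uniformly bounded, and $\hat F_i(\xi)\to\mathcal I$ as $(\e,\xi)\to(0,0)$.

For $N=5$, replace $\xi$ by $\sqrt\la\,\xi$. By dominated convergence, \eqref{four} is asymptotic to
\[
\sqrt\la\,\frac{\mathcal I^2}{(2\pi)^5}\int_{\R^5}\Big(\frac1{|\xi|^4}-\frac1{(1+|\xi|^2)^2}\Big)d\xi
=\sqrt\la\,\frac{\mathcal I^2}{(2\pi)^5}\cdot\frac{8\pi^2}3\cdot\frac{3\pi}4=4\pi^2\,15^3\sqrt\la .
\]
Since $\nt W^2=15^{5/2}\pi^3/2$, the quotient by $\nt W^2$ is $(8\sqrt{15}/\pi)\sqrt\la$.

For $N=6$, fix a small $\eta>0$. The region $|\xi|>\eta$ contributes $O(\la)$ to \eqref{four}, while
\[
\int_{|\xi|<\eta}\frac{2|\xi|^2+\la}{|\xi|^4(|\xi|^2+\la)^2}\,d\xi=\pi^3|\log\la|+O(1).
\]
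Letting first $\e\to0$ and then $\eta\to0$, we find that \eqref{four} is asymptotic to
\[
\frac{\pi^3\mathcal I^2}{(2\pi)^6}\,\la|\log\la|=\frac{24^4\pi^3}4\,\la|\log\la| .
\]
Since $\nt W^2=24^3\pi^3/6$, the quotient by $\nt W^2$ is $36\,\la|\log\la|$. In both cases \eqref{lam} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For $p>2+4/N$ and fixed $s$, we have $\e(s)\to0$ as $\nu\to\infty$. So Theorem \ref{thm2} applies. By Theorem \ref{thm3}, $a_*(b)\to b\sqrt{\al/\beta}$ and $b_*(a)\to a\sqrt{\beta/\al}$. This proves (1). For resonant masses, \eqref{cusp} says that the two quantities in Theorem \ref{thm3} are nonnegative. This proves (2).

Finally, $(-\Delta+W^{2^*-2})W=2W^{2^*-1}$, so $2\int\Gamma W^{2^*-1}=\nt W^2$. As $p\to2^*$ we have $\ell\to0$, and hence
\[
\Theta(\al,\beta)\to\al^{2^*/2-1}-\beta^{2^*/2-1}.
\]
This limit is negative if $\al<\beta$. If $\beta<\al$, the same argument applies to $\Theta(\beta,\al)$.
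\end{proof}

\section{The case of weak coupling}\label{sec6}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
We work in the original variables.

\step1 A positive solution exists.

For $\la>0$ let $w_\la$ be the positive radial solution of $-\Delta w+\la w=w^{p-1}$. It is unique, and its linearized operator has no radial kernel \cite{K,We}. Since $p\ne2+4/N$, the norm $\nt{w_\la}$ is a constant times a nonzero power of $\la$. So for $\nu=0$ problem \eqref{main} has a positive radial solution $z_0=(u_0,\la_1^0,v_0,\la_2^0)$.

Let $\mathcal Y=H^1_{rad}\cap L^\infty$. Near $z_0$ in $(\mathcal Y\times\R)^2$ define
\[
\mathcal F(u,\la_1,v,\la_2)=\big(u-(-\Delta+\la_1)^{-1}u_+^{p-1},\ \nt u^2-a^2,\ v-(-\Delta+\la_2)^{-1}v_+^{p-1},\ \nt v^2-b^2\big).
\]
This map is $C^1$, and $\mathcal F'(z_0)$ is a compact perturbation of the identity. It is injective by the two facts just recalled. So $\mathcal F$ is a local diffeomorphism.

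The system reads $\mathcal F(z)=\nu\mathcal K(z)$, where
\[
\mathcal K(z)=\tfrac1{2^*}\big(\al(-\Delta+\la_1)^{-1}(u_+^{\al-1}v_+^\beta),\ 0,\ \beta(-\Delta+\la_2)^{-1}(u_+^\al v_+^{\beta-1}),\ 0\big).
\]
Bounded sets of $\mathcal Y$ are precompact in $L^q$ for $2<q<\infty$, and $(-\Delta+\la)^{-1}$ maps radial functions in $L^2\cap L^N$ continuously into $\mathcal Y$. Hence $\mathcal K$ is continuous and compact. For small $\nu$, Schauder's theorem gives a fixed point of $\mathcal F^{-1}\circ(\nu\mathcal K)$ near $z_0$. Its components are nonnegative and nonzero, and hence positive.

\step2 The level $m(a,b)$ is not attained.

Let $I_0(w)=\frac12\nt{\nabla w}^2-\frac1p\|w\|_p^p$, and let $e(a)$ be the infimum of $\max_tI_0(t\star w)$ over $\nt w=a$. By the Gagliardo--Nirenberg inequality, $e(a)>0$. Taking a second component $t\star\zeta$ with $t\to-\infty$, as in the proof of Proposition \ref{exist}, we get $m(a,b)\le e(a)$.

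Suppose that $m(a,b)$ is attained by $(u_n,v_n)$ for some $\nu_n\to0$. As in Proposition \ref{exist}, we may assume that $(u_n,v_n)$ is a positive radial solution. The sequence is bounded in $X$, because $p\ga_p>2$ and $m(a,b)\le e(a)$. The argument for \eqref{hls} gives
\[
a\le C\nu_n+Ca\|u_n\|_{N(p-2)/2}^{p-2}.
\]
Since $2<N(p-2)/2<p$, it follows that $\|u_n\|_p\ge c$.

Multiply the first equation by $x\cdot\nabla u_n+\frac N2u_n$. Both components are decreasing, so
\[
0\le-\int v_n^\beta\,x\cdot\nabla(u_n^\al)\le N\int u_n^\al v_n^\beta .
\]
We obtain $\nt{\nabla u_n}^2=\ga_p\|u_n\|_p^p+O(\nu_n)$. Hence the maximum point of $t\mapsto I_0(t\star u_n)$ tends to zero, and $I_0(u_n)\ge e(a)-o(1)$. In the same way $I_0(v_n)\ge e(b)-o(1)$. So $m(a,b)\ge e(a)+e(b)-o(1)$, which contradicts $m(a,b)\le e(a)$.
\end{proof}

\end{document}
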